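\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{The O'Grady moduli spaces through an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v=2w$ be a Mukai vector with $w^2=2$ on a projective K3 surface, and let $M_v$ be the moduli space of sheaves that are semistable for a $v$-generic polarization. Perego and Rapagnetta proved that the symplectic resolution of $M_v$ deforms to O'Grady's tenfold and that $H^2(M_v,\Z)$ is Hodge isometric to $v^\perp$, together with the analogues for abelian surfaces. We give a simpler proof of these results. The moduli spaces are resolved in families by an application of Nakayama's lemma. The rank is changed by the relative Fourier--Mukai transform of an elliptic surface, for which preservation of stability reduces to inequalities in two integers. K3 and abelian surfaces are treated together.
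\end{abstract}

\section{Introduction and notation}

O'Grady's irreducible symplectic manifolds of dimensions $10$ and $6$ are obtained by resolving singular moduli spaces of sheaves. The same construction applies to infinitely many other moduli spaces, and this paper concerns the theorem that it gives no further deformation types.

Throughout, $S$ is a complex projective K3 or abelian surface. The Mukai lattice $H^{2*}(S,\Z)$ carries the unimodular pairing
$$\big((r,\xi,a),(r',\xi',a')\big)=\xi\cdot\xi'-ra'-r'a$$
and the weight-two Hodge structure with $(2,0)$-part $H^{2,0}(S)$. A sheaf $E$ has Mukai vector $v(E)=ch(E)\sqrt{td(S)}$. For an ample class $H$, let $M_v=M_v(S,H)$ be the moduli space of Gieseker semistable sheaves with vector $v$, and $M_v^s$ its stable locus. We use the terminology of the 2010 preprint of \cite{PR1}, whose notion of genericity allows $H$ to lie on a wall.

\begin{defn}\label{def:ols}
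An ample class $H$ is \emph{$v$-generic} if all direct summands of $H$-polystable sheaves with vector $v$ have their vectors in $\Q v$. An \emph{OLS-triple} $(S,v,H)$ consists of a surface $S$, a vector $v=2w$ and a $v$-generic $H$, where $w=(r,\xi,a)$ satisfies $w^2=2$, $r\geq0$, $\xi\in NS(S)$, and $\xi$ is effective if $r=0$.
\end{defn}

The letters $w,r,\xi,a$ keep this meaning. Since $\xi^2/2-ra=1$, no prime divides both $r$ and $\xi$. The varieties to be studied are provided by the following result (\cite[Theorems 4.1, 4.4]{KLS} and \cite[Th\'eor\`emes 1.1, 2.1, 4.5]{LS}; see Remark \ref{rem:walls} for polarizations on walls).

\begin{thm}\label{thm:ls}
\textbf{(Kaledin--Lehn--Sorger, Lehn--Sorger).} Let $(S,v,H)$ be an OLS-triple.
\begin{enumerate}
\item $M_w=M_w^s$ is smooth and irreducible of dimension $4$, and $M_v$ is normal and irreducible of dimension $10$. Its singular locus $\Sigma_v=M_v\setminus M_v^s$ consists of the sums $E_1\oplus E_2$ with $E_i\in M_w$.
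\item At such a point the germ of $M_v$ is $\C^8\times\{x_1^2+x_2^2+x_3^2=0\}$ if $E_1\not\simeq E_2$, and $\C^4\times\{B\in\mathfrak{sp}_4\mid B^2=0\}$ if $E_1\simeq E_2$. In the second case the germ of $\Sigma_v$ is $\C^4\times(\C^4/\pm1)$; thus $\Sigma_v$ is normal.
\item The blow-up $\pi:\wt M_v\to M_v$ of the reduced subvariety $\Sigma_v$ is a symplectic resolution. Its fibres over the two kinds of singular points are $\mathbb{P}^1$ and a smooth quadric threefold, respectively.
\end{enumerate}
\end{thm}

It follows that the exceptional divisor $\wt\Sigma$ is irreducible, and that $\wt\Sigma\cdot\delta=-2$ for a fibre $\delta\simeq\mathbb{P}^1$.

Suppose that $S$ is abelian. For $x\in K(S)$ put $\alb(x)=(\det\widehat x,\det x)$, where $\widehat x\in K(\widehat S)$ is the transform of $x$ by the Poincar\'e bundle. Any $x_0\in K(S)$ with vector $v$ gives a morphism
$$a_v:M_v\longrightarrow S\times\widehat S,\qquad E\longmapsto\alb([E]-x_0).$$
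The group $S\times\widehat S$ acts on $M_v$ by translations and twists, and $a_v$ is equivariant with respect to an isogeny \cite[\S4]{Y1}. Hence $a_v$ and $a_v\circ\pi$ are \'etale locally trivial. Let $K_v$ be a fibre of $a_v$ and $\wt K_v=\pi^{-1}(K_v)$. To treat both cases at once, we write $\pi:\wt X_v\to X_v$ for $\wt M_v\to M_v$ if $S$ is K3, and for $\wt K_v\to K_v$ if $S$ is abelian.

We call a triple with $v=(2,0,-2)$, $NS(S)=\Z H$ and $H^2=2$ an \emph{O'Grady triple}.

\begin{thm}\label{thm:og}
\textbf{(O'Grady \cite{OG2,OG3}, Rapagnetta \cite{R1}).} For an O'Grady triple, $\wt X_v$ is an irreducible symplectic manifold. It is denoted $\wt M_{10}$ in the K3 case, where $b_2=24$, and $\wt K_6$ in the abelian case, where $b_2=8$.
\end{thm}

We give new proofs of the two main theorems of \cite{PR1}.

\begin{thm}\label{thm:main}
\textbf{(Perego--Rapagnetta).} For every OLS-triple, $\wt X_v$ is an irreducible symplectic manifold. It is deformation equivalent to $\wt M_{10}$ if $S$ is K3, and to $\wt K_6$ if $S$ is abelian.
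\end{thm}

\begin{thm}\label{thm:h2}
\textbf{(Perego--Rapagnetta).} For every OLS-triple, $\pi^*$ embeds $H^2(X_v,\Z)$ as a sub-Hodge structure of $H^2(\wt X_v,\Z)$. With respect to the restricted Beauville form, the Mukai--Donaldson morphism is a Hodge isometry from $v^\perp$ onto $H^2(X_v,\Z)$.
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{PR1} has two difficult ingredients. One is the local analytic triviality of relative moduli spaces, obtained from the purity of $T^1$, an induction over infinitesimal orders and a theorem of Flenner and Kosarew. The other is a pair of theorems of Yoshioka on the preservation of stability by the transforms whose kernels are the ideal of the diagonal and the Poincar\'e bundle. The later paper \cite{PR2}, which reworks Yoshioka's arguments for all vectors $mw$, goes through the same transforms. For primitive vectors on K3 surfaces there is also a proof by Bridgeland wall-crossing \cite{Bo}.

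Section 2 uses neither ingredient. To resolve in families it suffices that high powers of the ideal of the singular locus have flat quotients, and this can be checked at an $A_1$ point (Proposition \ref{prop:simul}). To change the rank we stay on the elliptic surface to which one deforms in any case, and apply its relative transform (Proposition \ref{prop:fm}). This changes $r$ to $nr+1$ for any large $n$, and $0$ to $1$, which connects all ranks.

The reduction to an elliptic surface is due to O'Grady \cite{OG1}, and was developed in \cite{Y1,PR1}. Suitable polarizations are due to Friedman \cite{F}. The relative transform is taken from Bridgeland \cite{Br}, who applied it to moduli spaces with coprime rank and fibre degree. That it preserves semistability after a large twist is proved in much greater generality by Yoshioka \cite[Theorem 1.2]{Y2}, using a new family of stability conditions; for one-dimensional sheaves see \cite[\S3]{Y1} and \cite{HM}. We do not use these stability theorems, because for $v=2w$ there is a short direct argument.

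Section 3 proves Theorem \ref{thm:h2} on the smooth manifolds $\wt X_v$. This removes the Whitney stratifications, the descent of determinant bundles and the construction of generators by periods in \cite{PR1}. For the O'Grady triples we need only Rapagnetta's description of the Beauville lattice.

\section{Deformations and isomorphisms of moduli spaces}

We compare triples by means of two moves.

\begin{defn}\label{def:link}
A \emph{family} over an irreducible variety $T$ consists of a smooth projective family $\mathscr S\to T$ of K3 surfaces, or of abelian surfaces with zero section, line bundles $\mathscr L,\mathscr H$ on $\mathscr S$ with $\mathscr H$ relatively ample, and integers $r,a$. Its members are the triples $(S_t,v_t,H_t)$, where $v_t=2w_t=2(r,c_1(\mathscr L_t),a)$. Two OLS-triples are \emph{linked} if they are joined by a finite chain of the following moves and their inverses.
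\begin{enumerate}
\item[(D)] Pass between two members of a family over a smooth connected curve, all of whose members are OLS-triples.
\item[(F)] Pass from $(S,v,H)$ to $(S,v',H')$ by a Fourier--Mukai autoequivalence of $D^b(S)$ that sends $H$-semistable sheaves with vector $v$ to $H'$-semistable sheaves with vector $v'$ and induces an isomorphism $M_v(S,H)\simeq M_{v'}(S,H')$.
\end{enumerate}
\end{defn}

After recalling some facts on polarizations, we show that linked triples have deformation equivalent resolutions, and then that every triple is linked to an O'Grady triple.

\subsection{Genericity and walls}

Let $r>0$. By \cite[Theorem 4.C.3]{HL} there is a constant $b(r)$ with the following property. If $E$ is slope semistable with vector $v$ and $F\subset E$ has the same slope, then $D=\rk(E)c_1(F)-\rk(F)c_1(E)$ is zero or satisfies $-b(r)\leq D^2<0$. We call any $D\in NS(S)$ satisfying these inequalities a \emph{wall class}. The walls $D^\perp$ are locally finite in the ample cone. We use two standard facts.
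\begin{enumerate}
\item[(W1)] If no wall meets the segment $[H,H']$, then $H$ and $H'$ are $v$-generic and have the same semistable sheaves with vector $v$ \cite[\S4.C]{HL}.
\item[(W2)] If a line bundle $L$ is orthogonal to all wall classes in $H^\perp$, then $\otimes L$ preserves (semi)stability and genericity, so it is a move (F).
\end{enumerate}
For (W2), note that twisting preserves slope semistability and changes $\chi(F)/\rk F-\chi(E)/\rk E$ by a multiple of $D\cdot L$. Twisting by $H$ is a move (F) for $r=0$ as well.

The next lemma holds for all $r\geq0$. Its proof is a properness argument, as in \cite{PR1}.

\begin{lem}\label{lem:open}
In a family, the OLS-triples form a Zariski open subset of the base. Any two of them are linked.
\end{lem}

\begin{proof}
If $r=0$ and $\xi_t^2=2$, effectivity of $\xi_t$ is the numerical condition $\xi_t\cdot H_t>0$. So only genericity is at issue. It fails at $t$ exactly when there are semistable sheaves $F_1,F_2$ on $S_t$ with equal reduced Hilbert polynomials, $v(F_1)+v(F_2)=v_t$ and $v(F_1)\notin\Q v_t$. Finitely many pairs of Hilbert polynomials occur. In each corresponding fibre product of relative moduli spaces \cite[Theorem 4.3.7]{HL}, the conditions on the vectors are open and closed. These spaces are projective over $T$, so the non-generic locus is closed. Any two points of its complement lie on the image of a smooth connected curve mapping to that complement.
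\end{proof}

\subsection{Deformations of the symplectic resolutions}

We use a standard form of Nakayama's lemma. Let $\mathscr G$ be a coherent sheaf on a scheme of finite type over a smooth curve $T$, let $t$ be a parameter at $0\in T$, and let $\mathscr T\subset\mathscr G$ be the $t$-power torsion. Since $\mathscr G/\mathscr T$ is flat over $0$, we have an inclusion
\begin{equation}\label{eq:nak}
\mathscr T/t\mathscr T\subset\mathscr G/t\mathscr G,
\end{equation}
and $\mathscr G$ is flat over $0$ if and only if the left side vanishes. In particular, it is enough to check flatness at the associated points of $\mathscr G/t\mathscr G$.

\begin{prop}\label{prop:simul}
For a family as in (D), the relative moduli space $\MM\to T$ has a blow-up $\wt\MM$ that is smooth and projective over $T$, with fibres $\wt M_{v_t}$.
\end{prop}

\begin{proof}
Fix $0\in T$ and let $M$ be the fibre of $\MM$ over $0$.

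\emph{Step 1: the centre.} Take $\mathscr G=\OO_\MM$ in (\ref{eq:nak}). The subscheme defined by $\mathscr T$ is proper over $T$ and equals $\MM$ away from $0$. Its fibre over $0$ therefore has dimension $10$, and is the whole of the integral scheme $M$. Thus $\mathscr T/t\mathscr T=0$, and $\MM$ is flat over $T$. In the same way the relative moduli space $\MM_w$ is flat, hence smooth, over $T$.

Direct sum defines a proper morphism $\Sigma:=\Sym^2_T\MM_w\to\MM$. On each fibre it is a bijection onto the normal variety $\Sigma_{v_t}$, hence a closed immersion. So it is a closed immersion. If $\II$ is its ideal, then $I=\II\cdot\OO_M$ is the ideal of the reduced singular locus of $M$.

\emph{Step 2: $\OO_\MM/\II^k$ is flat over $0$ for $k\gg0$.} As for any blow-up, $I^k=\pi_*\OO(-k\wt\Sigma)$ for $k\gg0$. Hence $\OO_M/I^k$ embeds in $\pi_*\OO_{k\wt\Sigma}$. The divisor $k\wt\Sigma$ is irreducible and lies in a smooth variety, so it has no embedded points. The only associated point of $\OO_M/I^k$ is therefore the generic point of the singular locus. By (\ref{eq:nak}), it suffices to prove flatness near a point $E_1\oplus E_2$ with $E_1\not\simeq E_2$.

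There $M$ is a hypersurface of multiplicity two, so the flat family $\MM$ is analytically a hypersurface $\{g=0\}\subset\C^{11}\times T$. Since $\Sigma$ is smooth over $T$ at this point, we may choose coordinates with $\Sigma=\{x_1=x_2=x_3=0\}$. Every fibre is singular along $\Sigma$, so $g\in(x_1,x_2,x_3)^2$. Its quadratic part $g_2\in\OO_\Sigma[x_1,x_2,x_3]$ is nonzero at our point, because the multiplicity is two. Consequently the graded pieces of
$$\bigoplus_j\II^j/\II^{j+1}=\OO_\Sigma[x_1,x_2,x_3]/(g_2)$$
are locally free on $\Sigma$ near the point, and $\OO_\MM/\II^k$ is flat over $T$ there.

\emph{Step 3.} By Step 2, $\II^k\otimes\OO_M=I^k$ for $k\gg0$. The fibre over $0$ of $\wt\MM=\mathrm{Proj}\bigoplus\II^k$ is thus the blow-up of $I$, which is smooth. The sheaves $\II^k\subset\OO_\MM$ are flat over $T$, so $\wt\MM\to T$ is flat, and hence smooth.
\end{proof}

\begin{cor}\label{cor:link}
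A move (D) puts the two manifolds $\wt X_v$ in a smooth projective family. A move (F) induces an isomorphism between them.
\end{cor}

\begin{proof}
An isomorphism of moduli spaces preserves the singular locus and lifts to the blow-ups. This and Proposition \ref{prop:simul} settle the K3 case. Let the surfaces be abelian.

For (D), choose an integral combination $x_0$ of $\OO_{\mathscr S}$, $\mathscr L$ and the structure sheaf of the zero section that has vector $v_t$ on the fibres. Then $\alb(\,\cdot-x_0)$ defines a morphism $\wt\MM\to\mathscr S\times_T\widehat{\mathscr S}$. It is smooth, being so over each $t$. The preimage of the zero section is the required family.

For (F), we show that an autoequivalence $\Phi$ carries fibres of $a_v$ into fibres of $a_{v'}$; the same then holds for its inverse. If $E,E'$ lie in one fibre, then $x=[E]-[E']$ has rank zero and trivial determinant. So $x=\sum n_i[\OO_{p_i}]$ for some points $p_i$. We have $\sum n_i=\chi(x)=0$, and $\sum n_ip_i=0$ because $\alb(x)=0$. The morphism
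$$S\longrightarrow S\times\widehat S,\qquad p\longmapsto\alb\big(\Phi([\OO_p]-[\OO_0])\big)$$
fixes the origin, so it is a homomorphism. Therefore $\alb(\Phi x)=0$.
\end{proof}

\subsection{Reduction to an elliptic surface}

We first arrange that $H=\xi$. For an OLS-triple put $N=\Q\xi+\Q H$, and define the set $W\subset NS(S)$ of \emph{critical classes} as follows. If $r>0$, they are the wall classes orthogonal to $H$. If $r=0$, they are the classes $C\notin\Q\xi$ for which $C$ and $2\xi-C$ are effective.

\begin{lem}\label{lem:small}
Every OLS-triple is linked by a move (D) to a small deformation $(S',v,H)$ whose critical classes lie in $W\cap N$, and for which $NS(S')$ contains a nonzero class $L$ orthogonal to $N$.
\end{lem}

\begin{proof}
By the local Torelli theorem, the small deformations on which $\xi$ and $H$ stay algebraic are parametrized by a neighbourhood $U$ of the period of $S$ in the quadric $\{\omega^2=0\}\subset\mathbb{P}(N^\perp\otimes\C)$. Embedding the surfaces by $3H$ maps $U$ to a Hilbert scheme, and the two line bundles lift this map to relative Picard schemes. So, after shrinking $U$, they are members of a family in the sense of Definition \ref{def:link}, and they give OLS-triples by Lemma \ref{lem:open}.

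For $U$ small, only finitely many classes are critical somewhere on $U$, each on a closed subset. For $r>0$ this holds because the spaces $H^\perp\cap H^{1,1}_{\mathbb R}$ are negative definite and vary continuously. For $r=0$ it holds because curves of bounded degree form a proper family. Shrinking $U$ again, we may assume that all these classes belong to $W$. A class outside $N$ is algebraic only on a hyperplane section of $U$. The first condition therefore holds on a dense open subset of $U$.

The second holds on a dense subset. Indeed, view a period as a positive oriented plane in $N^\perp\otimes\mathbb R$. Choose a nonzero vector of this space orthogonal to the plane, approximate it by a rational vector $L$, and project the plane to $L^\perp$.
\end{proof}

\begin{prop}\label{prop:normal}
Every OLS-triple is linked to one with the same $r$ in which $H=\xi$ is primitive. If $r>0$ we can make $\xi^2$ arbitrarily large, and if $r=0$ we can leave $a$ unchanged.
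\end{prop}

\begin{proof}
Apply Lemma \ref{lem:small}, so that $W\subset N$ and $L\perp N$. If $r>0$, twist by $L$, as (W2) allows. If $r=0$, replace $H$ by an ample class $kH+L$. This does not affect stability, since every subsheaf of a sheaf with vector $v$ has its first Chern class in $N$.

The set $W$ is unchanged, while the new space $N'$ meets $N$ in $\Q H$ if $r>0$, and in $\Q\xi$ if $r=0$. In either case this line contains no critical class. A second application of the lemma therefore gives $W=\emptyset$.

Suppose $r>0$ and take $H$ primitive. After the twist by $L$ we have $\xi\notin\Q H$. Write $\xi=xH+ye$, where $H,e$ are part of a basis of $NS(S)$ and $y\neq0$. As $\gcd(x,y,r)=1$, there are arbitrarily large $n$ with $\gcd(x+nr,y)=1$. Twisting by $nH$ makes $\xi$ primitive, with large square, and with direction as close to that of $H$ as we wish. Since $H$ lies on no wall, (W1) lets us replace $H$ by $\xi$.

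Suppose $r=0$. The components of a curve of class $2\xi$ have their classes in $\Q\xi$, so $\xi$ is nef and stability does not depend on the polarization. An irreducible curve $C$ with $C\cdot\xi=0$ would have $C^2=-2$. Then $2\xi-C$ would be effective by Riemann--Roch, and $C$ would be critical. Hence $\xi$ is ample, and we replace $H$ by $\xi$.
\end{proof}

\begin{oss}\label{rem:walls}
Theorem \ref{thm:ls} is usually stated for $H$ off the walls. Its proofs use only the property in Definition \ref{def:ols} and the non-emptiness of $M_w$. Non-emptiness is invariant under twists and under (D), because $\MM_w\to T$ is proper and smooth \cite[Theorem 1.17]{M}. Proposition \ref{prop:normal}, which did not use Theorem \ref{thm:ls}, thus reduces it to the case covered by \cite[Theorems 0.1, 8.1]{Y1}.
\end{oss}

Now fix an elliptic surface $Y\to B$ of the same type as $S$ with $NS(Y)=\Z\sigma\oplus\Z f$, where $\sigma$ is a section and $f$ a fibre. In the abelian case $Y$ is a product of non-isogenous elliptic curves. All fibres are integral, and effective classes have non-negative coordinates in the basis $\sigma,f$. The classes $H_l=\sigma+lf$ are primitive, and ample for $l\gg0$. Their squares take every large even value. We define \emph{suitable} polarizations in two cases.

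Let $r>0$. A nonzero class $D$ orthogonal to $H_l$, with $l$ real, satisfies $D\cdot f\neq0$ and $D^2=-(D\cdot f)^2H_l^2$. We call an ample $H_l$ suitable if $H_l^2>b(r)$. Such classes lie on no wall. By (W1) they are $v$-generic and all define the same moduli space.

Let $w=(0,\xi_0,a)$ with $a>0$, where $\xi_0=\sigma+2f$ if $Y$ is K3 and $\xi_0=\sigma+f$ if $Y$ is abelian. If a polystable sheaf with vector $2w$ has a summand with vector $(0,C,y)$, then $(y\xi_0-aC)\cdot H_l=0$. The pairs $(C,y)$ lie in a finite set independent of $l$, since $C$ and $2\xi_0-C$ are effective or zero and $0\leq y\leq2a$. So for $l\gg0$ we have $y\xi_0=aC$, and $H_l$ is generic. We call a generic $H_l$ suitable if $\xi_0\cdot H_l>4a$.

\begin{prop}\label{prop:rank}
Consider OLS-triples on surfaces of one type.
\begin{enumerate}
\item Any two with the same $r>0$ are linked. For each $r>0$ there is one on $Y$ with $\xi\cdot f=1$ and suitable polarization.
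\item Any triple with $r=0$ is linked to some $(Y,2(0,\xi_0,a),H_l)$ with $a>0$ and $H_l$ suitable.
\end{enumerate}
Only deformations, twists and changes of polarization are needed.
\end{prop}

\begin{proof}
Primitively polarized K3 surfaces of a given degree have an irreducible moduli space, and so do abelian surfaces \cite{H,BL}. By Lemma \ref{lem:open}, two OLS-triples with $H=\xi$ primitive and the same $(r,a)$ are therefore linked.

If $r>0$, Proposition \ref{prop:normal} now links any triple to some $(Y,2(r,H_l,a),H_l)$ with $H_l$ suitable. Here $a$ determines $l$, and twisting by $f$ sends $(r,H_l,a)$ to $(r,H_{l+r},a+1)$. By (W1) and (W2), all these triples are linked.

If $r=0$, twist by a multiple of $H$ to make $a>0$. Then apply Proposition \ref{prop:normal} both to this triple and to $(Y,2(0,\xi_0,a),H_l)$.
\end{proof}

\subsection{The relative Fourier--Mukai transform}

We order pairs of integers lexicographically. The following description of stability is well known (compare \cite{F} and \cite[Lemma A.1]{LZ}).

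\begin{lem}\label{lem:suit}
Let $(Y,2w,H)$ have $r>0$ prime to $\xi\cdot f$, and $H$ suitable. A torsion-free sheaf $E$ with vector $2w$ is semistable if and only if its restriction to a general fibre is semistable and every subsheaf $F$ with $v(F)=w+(0,xf,y)$ satisfies $(x,y)\leq(0,0)$. It suffices to test saturated subsheaves.
\end{lem}

\begin{proof}
We may replace $H$ by $H+kf$ for any $k\geq0$, which replaces the slope $\mu_H$ by $\mu_H+k\mu_f$. On subsheaves of $E$, the function $\mu_H$ is bounded above and $\mu_f$ takes discrete values. So for $k\gg0$ no subsheaf with $\mu_f(F)<\mu_f(E)$ destabilizes, whereas any given one with $\mu_f(F)>\mu_f(E)$ does. Subsheaves of the latter kind exist exactly when the general restriction is unstable.

By coprimality, a nonzero proper saturated subsheaf with $\mu_f(F)=\mu_f(E)$ has rank $r$ and vector $w+(0,xf,y)$. For any subsheaf with such a vector, $\chi(F(nH))-\frac12\chi(E(nH))=xn+y$.
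\end{proof}

Since $Y$ is its own compactified relative Jacobian, Bridgeland's construction gives autoequivalences $\Phi,\Psi$ of $D^b(Y)$. Their kernels are sheaves on $Y\times_BY$, flat over both factors. We need the following formal properties \cite[\S\S2.4, 3.2, 4.3, Theorem 5.3, Remark 5.4, Lemma 6.5]{Br}.
\begin{enumerate}
\item[(B1)] $\Psi\Phi\simeq\Phi\Psi\simeq[-1]$. For a sheaf, the cohomology sheaves $\Phi^i,\Psi^i$ vanish unless $i=0,1$.
\item[(B2)] For $p\in Y$, the object $P_p=\Psi(\OO_p)$ is a torsion-free sheaf of rank one on a fibre, with $\chi=0$. If $\Hom(E,P_p)=0$ for all $p$, then $\Phi(E)$ is a sheaf. Flat families of such sheaves $E$ go to flat families.
\item[(B3)] Both functors commute with restriction to smooth fibres, where they are transforms by Poincar\'e line bundles. There they send semistable sheaves of positive degree, including torsion sheaves, to semistable bundles.
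\item[(B4)] $\Phi$ acts on rank and fibre degree by $(r,d)\mapsto(d,-r)$, and $\Phi(0,xf,y)=(0,yf,-x)$.
\end{enumerate}

\begin{prop}\label{prop:fm}
Let $(Y,v,H)$ be an OLS-triple with $H$ suitable, and put $d=\xi\cdot f$. Assume one of the following:
\begin{enumerate}
\item[(i)] $r>0$, $\gcd(r,d)=1$, $d\geq3$, and $E(-H)$ is globally generated for all semistable $E$ with vector $v$;
\item[(ii)] $w=(0,\xi_0,a)$ with $a>0$, so that $d=1$.
\end{enumerate}
Let $w'=\Phi(w)$, a vector of rank $d$, and let $H'$ be suitable for $2w'$. Then $\Phi$ is a move (F) from $(Y,2w,H)$ to $(Y,2w',H')$.
\end{prop}

\begin{proof}
Let $E$ be semistable with vector $2w$. Then $\Hom(E,P_p)=0$ for all $p$. In case (i) this follows from $H^0(P_p(-H))=0$. In case (ii) it holds because $P_p$ is stable with $\chi=0$, while $\chi(E)>0$. So $E'=\Phi(E)$ is a sheaf. By (B3), together with Lemma \ref{lem:suit} in case (i), its general restriction is a semistable bundle of slope $-r/d$.

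\emph{Step 1: if $F'\subset E'$ and $G=E'/F'$ is torsion-free of fibre slope $-r/d$, then $F'=\Phi(F)$ for a subsheaf $F\subset E$.} The general restriction of $G$ is semistable of degree $\leq0$, so its twist by a general line bundle of degree zero has no sections. Thus $\Psi^0(G)$ has rank zero. Embed $G$ in a vector bundle $V$. Then $\Psi^0(G)\subset\Psi^0(V)$, and $\Psi^0(V)$ is torsion-free by flatness of the kernel. Hence $\Psi^0(G)=0$. As $\Psi(E')=E[-1]$, the long exact sequence gives $\Psi^0(F')=0$ and $F:=\Psi^1(F')\subset E$. By (B1), $\Phi(F)=F'$.

\emph{Step 2: $E'$ is torsion-free.} Suppose that its torsion subsheaf $F'$ is nonzero. It is supported on fibres, so Step 1 gives $0\neq F\subset E$ with $v(F)=(0,xf,y)$ and $v(F')=(0,yf,-x)$. This is impossible in case (i). In case (ii) we have $0<x\leq4$, since $E$ is pure and $2\xi_0-xf$ is effective. Semistability gives $y\leq ax/(\xi_0\cdot H)<1$. But no sheaf has vector $(0,yf,-x)$ with $y\leq0<x$.

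\emph{Step 3: $E'$ is semistable.} Let $F'\subset E'$ be saturated with $v(F')=w'+(0,yf,-x)$. By Lemma \ref{lem:suit} we must show that $(y,-x)\leq(0,0)$. Step 1 gives $F\subset E$ with $v(F)=w+(0,xf,y)$.

In case (i) we know that $(x,y)\leq(0,0)$, which suffices if $x=0$. Let $x<0$. The general restriction of $F'$ is semistable of coprime rank and degree, hence stable. So the torsion-free sheaf $F'$ is simple, and Riemann--Roch and Serre duality give
$$-2\leq v(F')^2=v(F)^2=2+2(dx-ry).$$
Therefore $ry\leq dx+2<0$, as required.

In case (ii), the semistability of $E$ reads $y(\xi_0\cdot H)\leq ax$. Also $x\leq2$, because $\xi_0-xf$ is effective. Hence $y\leq0$, and $y=0$ forces $x\geq0$.

\emph{Step 4.} We now have a morphism $M_{2w}(Y,H)\to M_{2w'}(Y,H')$. If $E'$ is not stable, it has a saturated subsheaf with vector $w'$, and Step 1 shows that $E$ is not stable. If $E=E_1\oplus E_2$, the summands $\Phi(E_i)$ of $E'$ are semistable with vector $w'$, hence stable. So $\Phi$ preserves polystability. Since it is an equivalence, the morphism is injective. Both spaces are irreducible normal projective varieties of dimension $10$, so it is an isomorphism by Zariski's main theorem.
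\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix the type of surface. By Proposition \ref{prop:rank}, the triples with a given $r>0$ lie in a single class $c(r)$ of linked triples. Represent it on $Y$ with $\xi\cdot f=1$ and $H$ suitable. Twisting by $nH$ makes $d=nr+1$. Since semistable sheaves form a bounded family, hypothesis (i) of Proposition \ref{prop:fm} then holds for all large $n$. Hence
$$c(r)=c(nr+1)\qquad\text{for all }n\gg0.$$
For $r=1$ this says that $c(1)=c(m)$ for all large $m$. It follows that $c(r)=c(1)$ for every $r>0$. Triples with $r=0$ also lie in $c(1)$, by Proposition \ref{prop:rank}(2) and case (ii) of Proposition \ref{prop:fm}.

The class $c(1)$ contains the O'Grady triples. By Corollary \ref{cor:link}, every $\wt X_v$ is joined to $\wt M_{10}$ or $\wt K_6$ by a chain of smooth projective families. K\"ahler deformations of irreducible symplectic manifolds are irreducible symplectic \cite[\S8]{B}, so the theorem follows from Theorem \ref{thm:og}.\qed

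\section{The second integral cohomology}

We identify $H^2(X_v,\Z)$ inside $H^2(\wt X_v,\Z)$ and construct the Mukai--Donaldson morphism over $\Q$. We then follow it along the chain of moves found above. The Beauville form is denoted by $q$.

\subsection{The Hodge structure}

\begin{lem}\label{lem:image}
Let $X$ be $M_v$ or $K_v$. With coefficients in $\Z$ or $\Q$, the map $\pi^*:H^2(X)\to H^2(\wt X)$ is injective. Its image consists of the classes of degree zero on all fibres $\delta\simeq\mathbb{P}^1$. In particular, it is a sub-Hodge structure of positive corank.
\end{lem}

\begin{proof}
The fibres of $\pi$ are connected and simply connected. Proper base change and the Leray spectral sequence give an exact sequence
$$0\longrightarrow H^2(X)\longrightarrow H^2(\wt X)\longrightarrow\prod_{x\in X}H^2(\pi^{-1}(x)).$$
Let $\beta$ have degree zero on the curves $\delta$, and let $Q=\pi^{-1}(x)$ be a quadric fibre. As $H^2(Q,\Z)\simeq\Z$ and $-\wt\Sigma$ is ample on $Q$, there is $c\in\Q$ such that $\beta-c[\wt\Sigma]$ vanishes on $Q$. This class then vanishes over a neighbourhood of $x$, and so on some $\delta$. Hence $c=0$ and $\beta|_Q=0$.
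\end{proof}

\subsection{The Mukai--Donaldson morphism}

Let $\mathscr F$ be a quasi-universal family of similitude $\rho$ on $S\times M_v^s$. For $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in v^\perp$ put $\alpha^\vee=(\alpha_0,-\alpha_1,\alpha_2)$. Mukai's class $\lambda^s_v(\alpha)\in H^2(M_v^s,\Q)$ is the degree two part of
\begin{equation}\label{eq:mukai}
\rho^{-1}\,p_{M*}\Big(ch(\mathscr F)\cdot p_S^*\big(\alpha^\vee\sqrt{td(S)}\big)\Big).
\end{equation}
It does not depend on $\mathscr F$.

Extend $\mathscr F$ to a coherent sheaf on $S\times\wt M_v$. Formula (\ref{eq:mukai}) then defines a morphism of Hodge structures $\mu:v^\perp\to H^2(\wt M_v,\Q)$. A similar extension serves in \cite{PR1} to check Hodge types; here we use it for the definition. Put
$$\wt\lambda_v(\alpha)=\mu(\alpha)+\tfrac12\big(\mu(\alpha)\cdot\delta\big)[\wt\Sigma].$$
This is again a morphism of Hodge structures. The kernel of restriction from $H^2(\wt M_v,\Q)$ to $H^2(M_v^s,\Q)$ is $\Q[\wt\Sigma]$. Therefore
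\begin{equation}\label{eq:char}
\wt\lambda_v(\alpha)\text{ is the only extension of }\lambda_v^s(\alpha)\text{ of degree zero on }\delta.
\end{equation}
Let $\theta_v:v^\perp\to H^2(\wt X_v,\Q)$ be the restriction of $\wt\lambda_v$ to $\wt X_v$. By Lemma \ref{lem:image} it factors through $H^2(X_v,\Q)$. This factorization is the \emph{Mukai--Donaldson morphism}, denoted in \cite{PR1} by $\lambda_v$ for K3 surfaces and by $\nu_v$ for abelian surfaces.

\begin{lem}\label{lem:transport}
Given a chain of moves from $(S,v,H)$ to $(S',v',H')$, let $\phi$ be the resulting isometry of Mukai lattices, composed of parallel transports and cohomological Fourier--Mukai transforms. There is an isometry $g:H^2(\wt X_v,\Z)\to H^2(\wt X_{v'},\Z)$ with $g\circ\theta_v=\theta_{v'}\circ\phi$.
\end{lem}

\begin{proof}
For (D), extend a relative quasi-universal family from the stable locus to a coherent sheaf on the smooth variety $\mathscr S\times_T\wt\MM$. The construction above gives a morphism of local systems on $T$, which by (\ref{eq:char}) equals $\wt\lambda_{v_t}$ at each $t$. Restrict it to the smooth family of the $\wt X_{v_t}$, and take for $g$ the parallel transport. In the abelian case, parallel transport over $S\times\widehat S$ likewise shows that the choice of the fibre $K_v$ does not matter.

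For (F), the equivalence carries a quasi-universal family to a quasi-universal family. Up to the factor $-1/\rho$, the class $\lambda_v^s(\alpha)$ is the Mukai pairing of $\alpha$ with the K\"unneth component of $ch(\mathscr F)\sqrt{td(S)}$ in $H^{2*}(S)\otimes H^2(M_v^s)$. By Grothendieck--Riemann--Roch, this component is transformed by $\phi\otimes\mathrm{id}$. So $\lambda^s_v(\alpha)$ corresponds to $\lambda^s_{v'}(\phi\alpha)$. Now use (\ref{eq:char}) and the isomorphism of Corollary \ref{cor:link}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:h2}}

For an O'Grady triple we have $v^\perp=H^2(S,\Z)\oplus\Z(1,0,1)$. The map $c\mapsto\theta_v(0,c,0)$ is, up to sign, Donaldson's morphism, which is given by slant product with the second Chern class (see \cite{Mo}). We use the following part of the computation of the Beauville lattices in \cite{R1,R2}; see also \cite[Theorems 2.2, 9.1]{Pe}.

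\begin{thm}\label{thm:rap}
\textbf{(Rapagnetta).} For an O'Grady triple, Donaldson's morphism embeds $H^2(S,\Z)$ isometrically in $H^2(\wt X_v,\Z)$. The classes orthogonal to its image and of degree zero on $\delta$ are the multiples of an integral class $e$ with $q(e)=-2$.
\end{thm}

Explicitly, $e=2\wt B+\wt\Sigma$ on $\wt M_{10}$ and $e=\wt B+\frac12\wt\Sigma$ on $\wt K_6$, where $\wt B$ is the closure of the divisor of stable sheaves that are not locally free.

\medskip
\emph{Step 1: $\theta_v$ preserves the forms.} Put $\Delta(\alpha,\beta)=q(\theta_v\alpha,\theta_v\beta)-(\alpha,\beta)$. All triples of one type are linked, so by Lemma \ref{lem:transport} it suffices to prove $\Delta=0$ for one of them. Take $NS(S)=\Z H$, $H^2=2$ and $w=(0,H,1)$.

Our chain from this triple to an O'Grady triple consists of the moves of Proposition \ref{prop:rank}(2), then $\Phi$, then the moves of Proposition \ref{prop:rank}(1). For the O'Grady triple, $\Delta$ vanishes on $v^\perp\cap(0,0,1)^\perp$ by Theorem \ref{thm:rap}. Deformations and twists fix $(0,0,1)$, and $\Phi(0,f,0)=-(0,0,1)$. So for our triple $\Delta$ vanishes on a hyperplane $v^\perp\cap u^\perp$, where the $H^2$-component of $u$ is a parallel transport of $f$. Thus
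$$\Delta(\alpha,\alpha)=(u,\alpha)(u',\alpha)\qquad\text{for some }u'\in v^\perp\otimes\Q.$$
Let $\omega$ span $H^{2,0}(S)$. As $NS(S)$ has no nonzero isotropic class, $(u,\omega)\neq0$. Since $\theta_v$ is a morphism of Hodge structures, $\Delta(\omega,\beta)=0$ for every $\beta\in v^\perp\otimes\C$ orthogonal to $\omega$. Taking $\beta=\omega$ gives $(u',\omega)=0$. For all such $\beta$ we then have
$$0=2\Delta(\omega,\beta)=(u,\omega)(u',\beta).$$
Hence $u'\in\C\omega$. Being rational, $u'$ is zero.

\medskip
\emph{Step 2: $\theta_v$ is integral.} By Lemma \ref{lem:transport} we may take an O'Grady triple. The class $\theta_v(1,0,1)$ has degree zero on $\delta$. By Step 1 it is orthogonal to the Donaldson classes and has square $-2$. So it equals $\pm e$, and $\theta_v$ is integral by Theorem \ref{thm:rap}.

\medskip
\emph{Step 3: conclusion.} For any OLS-triple, Lemma \ref{lem:image} gives the first assertion of the theorem. Together with Steps 1 and 2, it shows that $\theta_v$ embeds $v^\perp$ isometrically in $\pi^*H^2(X_v,\Z)$. This group is torsion-free, because $\wt X_v$ is simply connected. By Theorems \ref{thm:og} and \ref{thm:main} its rank is at most $b_2(\wt X_v)-1=\rk v^\perp$. The embedding therefore has finite index, and the square of the index divides the discriminant of $v^\perp=w^\perp$. The Mukai lattice is unimodular and $w^2=2$, so this discriminant is $\pm2$ and the index is $1$. A bijective morphism of Hodge structures is an isomorphism, which completes the proof.\qed

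\begin{thebibliography}{KLS}

\bibitem[B]{B} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Bo]{Bo} A. Bottini, \emph{Stable sheaves on K3 surfaces via wall-crossing}, arXiv:2103.09661.

\bibitem[Br]{Br} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. reine angew. Math. 498 (1998); numbering as in arXiv:alg-geom/9705002.

\bibitem[F]{F} R. Friedman, \emph{Rank two vector bundles over regular elliptic surfaces}, Invent. Math. 96 (1989).

\bibitem[HM]{HM} D. Hern\'andez Ruip\'erez, J. M. Mu\~noz Porras, \emph{Stable sheaves on elliptic fibrations}, J. Geom. Phys. 43 (2002).

\bibitem[H]{H} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

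\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem[LS]{LS} M. Lehn, C. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).

\bibitem[LZ]{LZ} J. Lo, Z. Zhang, \emph{Preservation of semistability under Fourier--Mukai transforms}, arXiv:1510.00310.

\bibitem[Mo]{Mo} J. Morgan, \emph{Comparison of the Donaldson polynomial invariants with their algebro-geometric analogues}, Topology 32 (1993).

\bibitem[M]{M} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[OG1]{OG1} K. O'Grady, \emph{The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. 6 (1997).

\bibitem[OG2]{OG2} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. reine angew. Math. 512 (1999).

\bibitem[OG3]{OG3} K. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. 12 (2003).

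\bibitem[Pe]{Pe} A. Perego, \emph{The 2-factoriality of the O'Grady moduli spaces}, Math. Ann. 346 (2010); numbering as in arXiv:0903.3211.

\bibitem[PR1]{PR1} A. Perego, A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, arXiv:1008.0190; J. reine angew. Math. 678 (2013).

\bibitem[PR2]{PR2} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, arXiv:1802.01182.

\bibitem[R1]{R1} A. Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. 340 (2008).

\bibitem[R2]{R2} A. Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. 256 (2007).

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem[Y2]{Y2} K. Yoshioka, \emph{Stability and Fourier--Mukai transforms on an elliptic surface}, arXiv:2604.26204.

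\end{thebibliography}

\end{document}
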